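\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dm}{\operatorname{Diff}^{1}_{m}(M)}
\newcommand{\gm}{\mathcal{F}^1_m(M)}

\begin{document}

\title[Volume Preserving Star Diffeomorphisms]{A Short Proof that Volume Preserving Star Diffeomorphisms are Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Arbieto and Catalan proved that a volume preserving diffeomorphism is Anosov if no $C^1$-small volume preserving perturbation of it has a non-hyperbolic periodic point. We give a short proof of their theorem, by showing that the periodic orbits of minimal index accumulate on a set which is both hyperbolic and open.
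\end{abstract}

\maketitle

\section{Introduction and Statement of the Result}

Let $M$ be a closed connected Riemannian manifold of dimension $d\geq 2$, with volume $m$. We write $\dm$ for the space of $C^1$ diffeomorphisms of $M$ that preserve $m$, with the $C^1$-topology. All perturbations below are taken in this space.

The work of Liao \cite{L80} and Ma\~n\'e \cite{M82,M88} on the stability conjecture led to the study of \emph{star} diffeomorphisms, those that cannot be $C^1$-approximated by diffeomorphisms with a non-hyperbolic periodic point. Aoki \cite{Aoki} and Hayashi \cite{H92} proved that they satisfy Axiom A. Their theorem does not directly cover the volume preserving case, where the hypothesis concerns fewer perturbations. That case was settled by Arbieto and Catalan \cite{AC}; see Ferreira \cite{Fe} for divergence free vector fields.

Let $\gm$ be the interior in $\dm$ of the set of diffeomorphisms whose periodic points are all hyperbolic. A compact $f$-invariant set $\Lambda$ is \emph{hyperbolic} if $T_\Lambda M$ is the direct sum of two continuous invariant bundles, one uniformly contracted by $Df$ and the other by $Df^{-1}$. When $M$ itself is hyperbolic, $f$ is \emph{Anosov}.

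\begin{theorem}[Arbieto--Catalan]\label{main}
If $f\in\gm$, then $f$ is Anosov.
\end{theorem}

The \emph{index} of a hyperbolic periodic point $p$ is $\dim E^s(p)$. The proof in \cite{AC} starts by showing that all periodic points have the same index. For this it builds and unfolds heterodimensional cycles, using the connecting lemma, the generic transitivity theorem of Bonatti and Crovisier \cite{BC}, and volume preserving versions of the results on homoclinic classes in \cite{ABCDW,CMP}.

We skip that step altogether, and work only with the smallest index that occurs near $f$. The periodic orbits of this index accumulate on a compact set $\Lambda$. Its first bundle is contracted because no smaller index is available, and its second bundle is expanded by a pigeonhole argument. Finally, $\Lambda$ contains its local stable and unstable manifolds, so it is all of $M$. Besides textbook facts on hyperbolic sets and dominated splittings, we quote three classical perturbation results: Franks' lemma, the ergodic closing lemma, and the connecting lemma for the invariant manifolds of a single periodic point. None of them involves the star hypothesis.

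Several ideas come from earlier work. Beginning with the smallest index is the scheme of Ma\~n\'e \cite{M88}, and isolating a hyperbolic set with the connecting lemma is due to Hayashi \cite{H97}. In our setting their induction on the index stops after one step. The set $\Lambda$ is a preperiodic set in the sense of Wen \cite{Wen}. The expansion of the second bundle is a variant of \cite[Theorem II.1]{M88} and of a theorem of Bonatti, Gan and Yang \cite{BGY}, which are the closest earlier arguments. We prove it directly, using the hyperbolic times of Pliss \cite{Pliss} and the rescaled norms that underlie the shadowing lemma of Liao and Gan \cite{L79,Gan}.

Section 2 states the perturbation results. In section 3 we prove that $\Lambda$ is hyperbolic, and in section 4 that it is open. The appendix gives a short and complete proof of the linear estimates of Liao and Ma\~n\'e in the form that we need.

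\section{Perturbation Lemmas}

We begin with Franks' lemma \cite{Franks}, whose volume preserving version is \cite[Proposition 7.4]{BDP}.

\begin{lemma}\label{franks}
For each neighborhood $\SU$ of $f\in\dm$ there are a neighborhood $\SU_0$ of $f$ and $\eps_0>0$ with the following property. Let $O$ be a periodic orbit of $g\in\SU_0$, and let $L_x:T_xM\to T_{g(x)}M$, $x\in O$, be linear maps with $|\det L_x|=1$ and $\|L_x-Dg(x)\|\leq\eps_0$. Then some $h\in\SU$ satisfies $h(x)=g(x)$ and $Dh(x)=L_x$ for all $x\in O$.
\end{lemma}

Next comes the ergodic closing lemma of Ma\~n\'e \cite{M82}, proved in the volume preserving case by Arnaud \cite{Arnaud}. We use its usual formulation for measures.

\begin{lemma}\label{closing}
Let $\mu$ be an ergodic probability measure of $f\in\dm$. There are $g_n\to f$ and periodic orbits $O_n$ of $g_n$ whose equidistributed probability measures $\mu_n$ converge weakly to $\mu$.
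\end{lemma}

The last result is Xia's volume preserving form \cite{Xia} of Hayashi's connecting lemma. The transversality comes from the Kupka--Smale theorem of Robinson \cite{Rob}.

\begin{lemma}\label{connecting}
There is a residual set $\SR\subset\dm$ such that, for every hyperbolic periodic point $p$ of every $g\in\SR$, the transverse homoclinic points of $p$ are dense in $W^s(p)$ and in $W^u(p)$.
\end{lemma}

\section{Periodic Orbits of Minimal Index}

Fix $f\in\gm$. Let $\Per_j(g)$ be the set of hyperbolic periodic points of $g$ of index $j$. Since volume is preserved, only the indices $0<j<d$ occur. Define
$$
\Lambda_j=\{x\in M:\ x=\lim p_n \text{ for some } g_n\to f \text{ and } p_n\in\Per_j(g_n)\}.
$$
These sets are compact and $f$-invariant, and by Lemma \ref{closing} they are not all empty. Let $i$ be the smallest index with $\Lambda_i\neq\varnothing$, and put $\Lambda=\Lambda_i$. This section is devoted to the following fact.

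\begin{proposition}\label{hyperbolic}
The set $\Lambda$ is hyperbolic.
\end{proposition}

Given an integer $\ell\geq1$ and a hyperbolic periodic point $p$ of $g$, write
$$
\phi_g(p)=\log\|Dg^\ell|E^s(p)\|,\qquad
\psi_g(p)=-\log\|(Dg^\ell|E^u(p))^{-1}\|.
$$
The next estimates go back to \cite{L80,M82}. They are deduced from Lemma \ref{franks} in the appendix.

\begin{proposition}\label{estimates}
There are a neighborhood $\SU\subset\gm$ of $f$ and $\ell\geq1$ such that, whenever $g\in\SU$, $n\geq 1$ and $g^{\ell n}(p)=p$,
\begin{itemize}
\item[(a)] $\phi_g(p)\leq\psi_g(p)-1$;
\item[(b)] $\sum_{k=0}^{n-1}\phi_g(g^{\ell k}p)\leq -n$ and $\sum_{k=0}^{n-1}\psi_g(g^{\ell k}p)\geq n$.
\end{itemize}
\end{proposition}

Since norms are submultiplicative, (a) and (b) remain true if $\ell$ is replaced by a multiple.

An invariant splitting $E\oplus F$, with bundles of constant dimension, is \emph{dominated} if $\|Df^n|E(x)\|\,\|(Df^n|F(x))^{-1}\|\leq 1/2$ for some $n\geq 1$ and all $x$. Such a splitting is continuous. If $E'\oplus F'$ is another one over the same set and $\dim E\leq\dim E'$, then $E\subset E'$ and $F\supset F'$. In particular the dimensions determine the splitting. See \cite[Appendix B]{BDV}.

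\begin{lemma}\label{limit}
Each $\Lambda_j$ has a dominated splitting $E_j\oplus F_j$ such that, if $g_n\to f$, $p_n\in\Per_j(g_n)$ and $p_n\to x$, then $E^s(p_n)\to E_j(x)$ and $E^u(p_n)\to F_j(x)$.
\end{lemma}

\begin{proof}
Let $(E,F)$ be any accumulation point of $(E^s(p_n),E^u(p_n))$. Inequality (a) passes to the limit at every point of the orbit of $x$. So $E\cap F=0$, and the iterates of $E\oplus F$ form a dominated splitting over this orbit, with constants independent of $x$. By uniqueness, $(E,F)$ depends only on $x$ and $j$.
\end{proof}

The minimality of $i$ is used only in the next lemma.

\begin{lemma}\label{contracted}
The bundle $E_i$ is uniformly contracted.
\end{lemma}

\begin{proof}
Let $\mu$ be an ergodic measure on $\Lambda$, and take $g_n$, $O_n$, $\mu_n$ from Lemma \ref{closing}. We may assume that all $O_n$ have the same index $j$. The support of $\mu$ then lies in $\Lambda_j$. Hence $j\geq i$, and $E_i\subset E_j$ on this support. By Lemma \ref{limit} and (b),
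$$
\int\log\|Df^\ell|E_i\|\,d\mu\leq\int\log\|Df^\ell|E_j\|\,d\mu=\lim_{n\to\infty}\int\phi_{g_n}\,d\mu_n\leq-1.
$$
As $\mu$ is arbitrary, all sufficiently long Birkhoff averages of the continuous function $\log\|Df^\ell|E_i\|$ are at most $-1/2$, uniformly on $\Lambda$. In a Birkhoff sum of length $n\ell$, one of the $\ell$ residue classes of times thus contributes at most $-n/2$. This gives $\|Df^{n\ell}|E_i\|\leq \mathrm{const}\cdot e^{-n/2}$.
\end{proof}

By Lemmas \ref{limit} and \ref{contracted}, we can replace $\ell$ by a multiple and shrink $\SU$ so that, for some constant $C$,
\begin{equation}\label{bounds}
\phi_g\leq-1\quad\text{and}\quad|\psi_g|\leq C\quad\text{on }\Per_i(g),\text{ for all }g\in\SU.
\end{equation}

We turn to $F_i$. For $g\in\SU$, write $G=g^\ell$ and drop the subscripts of $\phi_g$ and $\psi_g$. We measure the lack of expansion in the past of $p\in\Per_i(g)$ by
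$$
w(p)=\max_{n\geq0}\ \sum_{k=1}^{n}\big(\tfrac12-\psi(G^{-k}p)\big)\geq 0,
$$
which is finite by (b). Our goal is to bound $w$ independently of $p$ and $g$.

Take a finite partition of $M$ into cells of diameter less than $\delta$. A \emph{chain} of length $n$ is a cyclic sequence $(x_k)_{k\in\Z/n\Z}$ in $\Per_i(g)$ such that, for each $k$, either $x_{k+1}=Gx_k$, or $Gx_k$ and $x_{k+1}$ are zeros of $w$ lying in the same cell. Put $\Delta_k=w(x_{k+1})-w(x_k)$. In both cases the definition of $w$ gives
\begin{equation}\label{recursion}
w(x_{k+1})=w(Gx_k)=\max\{0,\ w(x_k)+\tfrac12-\psi(x_k)\}.
\end{equation}
Thus $\frac12-\psi(x_k)\leq\Delta_k\leq\max\{0,\frac12-\psi(x_k)\}$. Together with (a) and \eqref{bounds}, this yields
\begin{equation}\label{rescaled}
\phi(x_k)+\Delta_k\leq-\tfrac12,\qquad \psi(x_k)+\Delta_k\geq\tfrac12,\qquad|\Delta_k|\leq C+1.
\end{equation}
In other words, chains become uniformly hyperbolic when lengths of vectors are multiplied by $e^w$. This rescaling does not enlarge the jumps, so chains can be shadowed.

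\begin{lemma}\label{shadow}
If $\delta$ and $\SU$ are small enough, every chain of length $n$ satisfies $\sum_k\psi(x_k)\geq 3n/4$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities that tend to $0$ as $g\to f$ and $\delta\to0$, uniformly in the chain. By Lemma \ref{limit} and compactness, each $p\in\Per_i(g)$, with its splitting, is $o(1)$-close to a point of $\Lambda$ with the splitting $E_i\oplus F_i$. So the angles between $E^s$ and $E^u$ on $\Per_i(g)$ are bounded away from zero, and $o(1)$-close points of $\Per_i(g)$ have $o(1)$-close splittings and values of $\psi$.

On $X=\bigoplus_k T_{x_k}M=X^s\oplus X^u$, consider the norm and the map
$$
\|v\|=\max_k\, e^{w(x_k)}\max\{|v_k^s|,|v_k^u|\},\qquad
\Phi(v)_{k+1}=\exp_{x_{k+1}}^{-1}\big(G(\exp_{x_k}v_k)\big).
$$
Since $w\geq0$, the map $\Phi$ is defined on a ball of uniform radius. Since $w=0$ at the jumps, $\|\Phi(0)\|=o(1)$. Let $L$ be the block diagonal part of $D\Phi(0)$ with respect to $X^s\oplus X^u$. The weights multiply the norm of a linear map $T_{x_k}M\to T_{x_{k+1}}M$ by $e^{\Delta_k}$. Hence, by \eqref{rescaled},
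$$
\|L|X^s\|,\ \|(L|X^u)^{-1}\|\leq e^{-1/2}+o(1)\leq\tfrac23,\qquad\text{and so}\quad\|(I-L)^{-1}\|\leq3.
$$
The factors $e^{\Delta_k}$ are bounded, the blocks discarded from $D\Phi(0)$ are $o(1)$, and $DG$ is $o(1)$-close to the uniformly continuous map $Df^\ell$. So there is a fixed $\rho>0$ such that $\|D\Phi(v)-L\|\leq 1/10$ for $\|v\|\leq\rho$, once $\delta$ and $\SU$ are small.

It follows that $v\mapsto(I-L)^{-1}(\Phi(v)-Lv)$ is a $3/10$-contraction of this ball into itself. Its fixed point satisfies $\Phi(v)=v$ and $\|v\|=o(1)$. The points $y_k=\exp_{x_k}v_k$ therefore satisfy $Gy_k=y_{k+1}$ and $d(x_k,y_k)=o(1)$.

Every operator within $1/10$ of $L$ is hyperbolic. Indeed, on a two-sided orbit of supremum norm $1$, the components in $X^s$ and $X^u$ would have norms at most $\frac23+\frac1{10}<1$, which is absurd. By continuity $D\Phi(v)$ has, like $L$, exactly $ni$ eigenvalues in the unit disk. Its characteristic polynomial is $\det(z^n-DG^n(y_0))$, so the points $y_k$ have index $i$. Hence $\psi(x_k)=\psi(y_k)+o(1)$, and we conclude by applying (b) to $y_0$.
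\end{proof}

\begin{proof}[Proof of Proposition \ref{hyperbolic}]
Fix $\SU$ and a partition as in Lemma \ref{shadow}, and let $N$ be the number of cells. Let $g\in\SU$ and $p\in\Per_i(g)$. The $G$-orbit of $p$ is a chain, so there is a shortest chain $x_1,\dots,x_n=p$ through $p$.

We have $w(x_k)=0$ for at most $N$ values of $k$. Otherwise two zeros $x_a$, $x_b$ with $1\leq a<b\leq n$ would share a cell, and deleting $x_a,\dots,x_{b-1}$ would leave a shorter chain through $p$.

If $w(x_{k+1})>0$, then $\psi(x_k)+\Delta_k=1/2$ by \eqref{recursion}. If $w(x_{k+1})=0$, then $\psi(x_k)+\Delta_k\leq C$. Let $r\leq N$ count the steps of the second kind. As $\sum_k\Delta_k=0$, Lemma \ref{shadow} gives
$$
\frac{3n}4\leq\sum_k\big(\psi(x_k)+\Delta_k\big)\leq\frac n2+rC.
$$
So $r\geq1$ and $n\leq4NC$. The chain therefore reaches $p$ from a zero of $w$ in at most $4NC$ steps, and $w(p)\leq W:=4NC(C+1)$ by \eqref{rescaled}. By the definition of $w$,
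$$
\|Dg^{-\ell t}|E^u(p)\|\leq e^{W-t/2}\qquad\text{for all }t\geq0,\ g\in\SU,\ p\in\Per_i(g).
$$
By Lemma \ref{limit}, the same bound holds for $Df^{-\ell t}|F_i$. With Lemma \ref{contracted}, this shows that $\Lambda$ is hyperbolic.
\end{proof}

\section{Proof of Theorem \ref{main}}

The hyperbolic set $\Lambda$ is closed and non-empty, and $M$ is connected. So it suffices to prove that $\Lambda$ is open. Fix a small size $\eps>0$ for local invariant manifolds. We claim that
\begin{equation}\label{saturated}
W^s_\eps(x)\cup W^u_\eps(x)\subset\Lambda\qquad\text{for every }x\in\Lambda.
\end{equation}

Write $x=\lim p_n$ with $p_n\in\Per_i(g_n)$ and $g_n\to f$. Hyperbolic periodic points persist, so we may take $g_n$ in the dense set $\SR$ of Lemma \ref{connecting}. By the Birkhoff--Smale theorem, every transverse homoclinic point of $p_n$ is a limit of periodic points of index $i$. Thus
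$$
W^s(p_n,g_n)\cup W^u(p_n,g_n)\subset\overline{\Per_i(g_n)}.
$$
By the definition of $\Lambda$, any neighborhood of $\Lambda$ contains the right-hand side for large $n$. In particular it contains the orbit of $p_n$. Near a hyperbolic set, local invariant manifolds depend continuously on the point and on the diffeomorphism \cite{HP}. Hence $W^s_\eps(p_n,g_n)\to W^s_\eps(x)$ and $W^u_\eps(p_n,g_n)\to W^u_\eps(x)$, and \eqref{saturated} follows.

Applying \eqref{saturated} twice, we see that $\Lambda$ contains the disks $W^s_\eps(y)$, $y\in W^u_\eps(x)$. They vary continuously with $y$, and they are pairwise disjoint by expansiveness. By invariance of domain, their union is a neighborhood of $x$. So $\Lambda=M$, and $f$ is Anosov. \qed

\begin{remark}
If $d\leq3$, Lemma \ref{connecting} is not needed. The only possible indices are $1$ and $d-1$, so Proposition \ref{hyperbolic}, applied to $f$ and to $f^{-1}$, shows that all the sets $\Lambda_j$ are hyperbolic, hence disjoint. They cover $M$, by Lemma \ref{closing} applied to the ergodic components of $m$. Therefore one of them equals $M$.
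\end{remark}

\section{Appendix}

Here we prove Proposition \ref{estimates}. The correction of the determinant in Step 0 follows a remark in the appendix of \cite{AC}. The perturbations in Steps 2 and 3 are of the kind introduced by Ma\~n\'e for \cite[Lemma II.3]{M82}.

For a $\tau$-periodic sequence $A=(A_k)_{k\in\Z}$ in $GL(d,\R)$, write $A^{(n)}=A_{n-1}\cdots A_0$ and $T=A^{(\tau)}$. We call $A$ hyperbolic if $T$ is. In that case $E_k$ and $F_k$ denote the stable and unstable spaces at time $k$, and $P_k$ the projection onto $E_k$ along $F_k$. Let $\SC(K,\eps)$ be the class of such sequences, with any $\tau$, for which $\|A_k^{\pm1}\|\leq K$ and every $\tau$-periodic $A'$ with $\max_k\|A_k'-A_k\|<\eps$ is hyperbolic.

\medskip
\noindent\emph{Step 0: reduction to a class $\SC(K,\eps)$.}
Let $A$ be the derivative of $g$ along a periodic orbit, written in orthonormal bases. If $g$ is near $f$, Lemma \ref{franks} shows that every sequence $\eps_0$-close to $A$ with determinants $\pm1$ is hyperbolic.

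Suppose that $A'$ is $\eps$-close to $A$ and that its product has an eigenvalue of modulus one. This eigenvalue is carried by an invariant family $V_k$ of lines, or of planes if it is not real. If $\dim V_k<d$, precompose $A_k'$ with the map that is the identity on $V_k$ and a positive scalar on $V_k^\perp$, chosen to make the determinant $\pm1$. The eigenvalue does not change. If $\dim V_k=d=2$, divide $A_k'$ by $|\det A_k'|^{1/2}$. The eigenvalues remain non-real, so they have modulus one. In both cases the correction is $O(\eps)$, and we get a contradiction if $\eps$ is small. So all the sequences $A$ belong to a single class $\SC(K,\eps)$.

\medskip
From now on $C$ and $c$ are positive constants depending only on $d,K,\eps$, which may change from line to line. Fix $0<\eta<1$ so small that composing each $A_k$, on either side and $\tau$-periodically, with a map $\eta$-close to $I$ gives a sequence in $\SC(2K,\eps/2)$. We call this a \emph{perturbation}. Each estimate is proved for all $K$ and $\eps$, so it also applies to perturbations, to shifts, and to the inverse sequence $(A_{-k-1}^{-1})$.

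If a perturbation preserves the spaces $E_k$, they are still its stable spaces, because no eigenvalue crosses the unit circle along the segment joining it to $A$. The same holds for the $F_k$.

\medskip
\noindent\emph{Step 1: estimates at the period.} We claim that
\begin{equation}\label{period}
\|P_0\|\leq C,\qquad\|T|E_0\|\leq Ce^{-c\tau},\qquad\|T^{-1}|F_0\|\leq Ce^{-c\tau}.
\end{equation}
The matrix $BT$ is hyperbolic whenever $\|B-I\|\leq\eta$. So $|Tv-v|>\eta|Tv|$ for $v\neq0$, since otherwise such a $B$ would send $Tv$ to $v$. Hence $R=(I-T)^{-1}$ has norm at most $2/\eta$. Taking $B$ scalar, we see that $T$ has no eigenvalue with modulus between $a=(1+\eta)^{-1}$ and $1/a$. So each eigenvalue $z$ of $R$ satisfies $|z-1|\leq a|z|$ or $|z|\leq a|z-1|$.

These conditions confine $R$ to a compact set of matrices with no eigenvalue on the line $\operatorname{Re}z=1/2$. Let $\chi$ be the indicator function of $\{\operatorname{Re}z>1/2\}$, and let $h(z)=(1-1/z)\chi(z)$. Both are holomorphic off that line. Thus $P_0=\chi(R)$ and $TP_0=h(R)$ depend continuously on $R$, and so they are bounded. The bound on $TP_0$, applied to the perturbation $(1+\eta)A$, gives $\|T|E_0\|\leq C(1+\eta)^{-\tau}$. The last estimate follows by inversion.

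\medskip
\noindent\emph{Step 2: inequality (b) for long periods.}
Let $q=\lfloor\tau/\ell\rfloor$, and for $0\leq k<q$ let $S_k$ be the restriction of $A_{k\ell+\ell-1}\cdots A_{k\ell}$ to $E_{k\ell}$. Pick unit vectors $u_k\in E_{k\ell}$ with $|S_ku_k|=\|S_k\|$. Starting from a unit vector $v_0\in E_0$, define
$$
v_{k+1}=S_k(v_k\pm\eta|v_k|u_k).
$$
By the triangle inequality, the sign can be chosen so that $|v_{k+1}|\geq\eta\|S_k\||v_k|$. Precompose each $A_{k\ell}$ with $I\pm\eta\langle\,\cdot\,,v_k/|v_k|\rangle u_k$. This perturbation preserves the stable spaces and carries $v_0$ to $v_q$ in time $q\ell$. Applying \eqref{period} to it, we get
$$
K^{-\ell}\eta^q\prod_{k<q}\|S_k\|\leq Ce^{-c\ell q}.
$$
Take $\ell$ so large that $e^{-c\ell}\leq\eta e^{-2}$. Then $\sum_{k<q}\log\|S_k\|\leq-q$ once $\tau$ is large in terms of $\ell$. This holds from every starting point, and averaging over the starting points $g^{\ell k}p$ gives the first half of (b). The second half follows by inversion.

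\medskip
\noindent\emph{Step 3: inequality (a) for long periods.}
Let $u\in E_0$ and $v\in F_0$ be unit vectors. We first show that, if $\tau$ is large in terms of $\ell$,
\begin{equation}\label{weak}
|A^{(\ell)}u|\leq C|A^{(\ell)}v|.
\end{equation}
By \eqref{period}, there is a constant $\theta>0$ with $\theta(1+\|P_k\|)\leq\eta$ for all $k$. Let $Bx=x+\theta\langle(I-P_0)x,v\rangle u$. This map is the identity on $E_0$, and $Bv=v+\theta u$. Replace $A_{\tau-1}$ by $BA_{\tau-1}$. The stable spaces do not change, so the new unstable space at time $0$ contains a vector $v+s$ with $s\in E_0$.

By \eqref{period} for the perturbation, $|v+s|\leq C$, and $y=(BT)^{-1}(v+s)$ has norm at most $Ce^{-c\tau}$. Applying $P_0$ to the equality $Ty=v+s-\theta u$, we obtain
$$
|s-\theta u|=|TP_0y|\leq Ce^{-c\tau}.
$$
For $\ell<\tau$, the new stable component of $A^{(\ell)}v$ is $-A^{(\ell)}s$. Hence $|A^{(\ell)}s|\leq C|A^{(\ell)}v|$, and
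$$
\theta|A^{(\ell)}u|\leq C|A^{(\ell)}v|+CK^\ell e^{-c\tau}.
$$
Since $|A^{(\ell)}v|\geq K^{-\ell}$, this proves \eqref{weak}.

Now apply \eqref{weak} to the perturbation $A_k(I+\theta P_k)$, which has the same splitting as $A$. We get $(1+\theta)^\ell|A^{(\ell)}u|\leq C|A^{(\ell)}v|$, which gives (a) if $\ell$ is large.

\medskip
\noindent\emph{Step 4: short periods.}
We have found $\ell$ and $\tau_0$ such that (a) and (b) hold for periods $\tau\geq\tau_0$, with $\ell$ or any multiple of it. For each $\tau<\tau_0$, the sequences of period $\tau$ in $\SC(K,\eps)$ form a compact set of hyperbolic sequences. So, after replacing $\ell$ by a large multiple, we have $\phi_g\leq-1$ and $\psi_g\geq1$ at every point of period less than $\tau_0$. This implies (a) and (b) there too. \qed

\end{document}
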